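\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\CC}{\hat{\mathbb C}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\HD}{\mathrm{HDim}}
\newcommand{\MD}{\mathrm{MDim}}
\newcommand{\MDsup}{\overline{\mathrm{MDim}}}
\newcommand{\MDinf}{\underline{\mathrm{MDim}}}
\newcommand{\HH}{\mathrm{HypDim}}
\newcommand{\dpoin}{\delta_{Poin}}
\newcommand{\dconf}{\delta_{conf}}
\newcommand{\dwhit}{\delta_{Whit}}
\newcommand{\der}[2]{|(F^{#1})'(#2)|}

\title{Summable Rational Maps:\\
a Short Proof of the Graczyk--Smirnov Theorem}
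\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a rational map without parabolic cycles. Let $\delta$ be the
Poincar\'e exponent of its Julia set $J$, and $\ell$ the maximal multiplicity
of the critical points in $J$. Suppose that the derivatives along the critical
orbits in $J$ are summable with an exponent $\alpha<\delta/(\delta+\ell)$.
Graczyk and Smirnov proved that the Poincar\'e series then diverges at $\delta$,
that the $\delta$-conformal measure is unique, ergodic and non-atomic, and that
$\delta$ is the Hausdorff and the Minkowski dimension of $J$. Under polynomial
summability they also obtained an absolutely continuous invariant measure.

We give a short proof of these results under the same hypotheses. It rests on
one inequality for a weighted derivative. This inequality replaces the
classification of backward orbits into blocks of several types, and neither nice
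sets nor induced Markov maps are needed.
\end{abstract}

\begin{small}
\begin{quote}
\begin{center}{\bf R\'esum\'e}\end{center}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Graczyk et Smirnov
sur les s\'eries de Poincar\'e, les mesures conformes et les dimensions des
ensembles de Julia des applications rationnelles sommables. Elle repose sur une
seule in\'egalit\'e pour une d\'eriv\'ee pond\'er\'ee.
\end{quote}
\end{small}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Poincar\'e series of a rational map records how strongly the inverse
branches of its iterates contract. For hyperbolic maps, Sullivan \cite{Su}
showed that there is only one conformal measure and that its exponent is the
Hausdorff dimension of the Julia set. Graczyk and Smirnov \cite{GS} extended this
theory to maps with strongly recurrent critical points in the Julia set. Their
hypothesis is a summability condition of the kind introduced by Nowicki and van
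Strien \cite{NS} for unimodal maps.

We give a short proof of their main result, by which we mean Theorems 1--4 and 7
of \cite{GS}. The hypotheses are unchanged, and relations between critical
orbits are allowed. The other theorems of \cite{GS}, on the integrability
condition, interval maps, removability, local connectivity and perturbations, are
not treated here.

\paragraph{Earlier proofs.}
The argument of \cite{GS} develops that of \cite{GS98}. Backward orbits are cut
into blocks of three types, each with its own expansion estimate. The resulting
codes are rearranged in order to absorb short blocks. Infinite codes are
extracted to deal with conformal measures, and a second decomposition controls
diameters and area.

A different route is due to Rivera-Letelier \cite{R}, Li and Shen \cite{LS}, and
Rivera-Letelier and Shen \cite{RS}. It passes through backward contraction, nice
sets, polynomial shrinking and an induced Markov map. This machinery gives more:
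summability with exponent $1$ suffices for the conformal measure of minimal
exponent, the dimensions and the invariant measure, and mixing is
super-polynomial. We do not reprove these improvements. Convergence of the
Poincar\'e series at a critical point, on the other hand, depends on the
summability exponent in an essential way, see \cite{RS2}.

\paragraph{A weighted derivative.}
We attach to a finite orbit one number, its derivative multiplied by a weight.
The weight depends on the radius of the largest ball that can be pulled back
univalently along the orbit. If this radius is small, then the weighted
derivative has grown by a definite factor since some earlier passage near a
critical point (Lemma~\ref{lem:step}). The inequality has the same form whatever
the multiplicities are and wherever the orbit ends. It can therefore be iterated
with no error terms to cancel. What remains is a geometric series, a renewal
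inequality and the Borel--Cantelli lemma. We quote no result about summable or
backward contracting maps.

Several ideas are borrowed. The following come from \cite{GS}: going from one
critical passage to the previous one and counting the branches involved; dividing
the critical derivative between distortion and expansion; using the largest
multiplicity seen infinitely often; the self-improvement of convergence; and the
schemes of the proofs of Theorems~\ref{th:freq} and~\ref{th:inv}. Our choice of
the critical passage is a form of Przytycki's shrinking neighborhoods \cite{P98}.
Successive radii of univalence are also used by Levin, Przytycki and Shen
\cite{LPS}. The conformal measure is constructed as in \cite{Su}, and the
comparison of the Whitney and Minkowski exponents is Bishop's \cite{Bi}. Our
contribution is the weighted derivative and the shorter deductions that it allows.

\subsection{Main concepts and statements of results}

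Throughout, $F$ is a rational map of degree $d\ge2$ with Julia set $J$. Distances
and derivatives are spherical.

\paragraph{Summability and multiplicities.}
Let $\Crit$ be the set of critical points of $F$, and $\Crit_J:=\Crit\cap J$. No
point of $\Crit_J$ is periodic. Hence we can fix $N\ge1$ such that
$F^j(c)\notin\Crit$ for all $c\in\Crit_J$ and $j\ge N$. The \emph{multiplicity} of
$c\in\Crit_J$ is the local degree of $F^N$ at $c$, that is, the product of the
local degrees of $F$ along the orbit of $c$. Let $\ell$ be the maximal
multiplicity, with $\ell:=1$ if $\Crit_J=\emptyset$. No iterate of $F$ has local
degree greater than $\ell$ at a point of $J$. Put
\[
D_k:=\min_{c\in\Crit_J}\der{k}{F^Nc}>0 .
\]

\begin{defi}
The map $F$ is \emph{summable} with exponent $\alpha>0$ if it has no parabolic
cycles and $\sum_{k\ge1}D_k^{-\alpha}<\infty$. It is \emph{polynomially summable}
if in addition $\sum_{k\ge1}kD_k^{-\alpha}<\infty$. Both sums are zero when
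$\Crit_J=\emptyset$.
\end{defi}

These are the conditions of \cite{GS}, up to a bounded shift of the index.

\paragraph{Poincar\'e series.}
For $t>0$ and $z\in\CC$ let
\[
\Sigma_t(z):=\sum_{n\ge0}\ \sum_{y\in F^{-n}z}\der{n}{y}^{-t}\in(0,\infty],
\qquad \dpoin(z):=\inf\{t:\Sigma_t(z)<\infty\}.
\]
Let $P$ be the closure of $\bigcup_{n\ge1}F^n(\Crit)$. If $J\ne\CC$, then
$\dpoin(J)$ is the supremum of $\dpoin(z)$ over $z\notin J\cup P$. If $J=\CC$, then
$\dpoin(J):=2$. The hypothesis of \cite{GS} is:
\begin{equation}\tag{S}\label{S}
F\text{ is summable with an exponent }\ \alpha<\frac{\dpoin(J)}{\dpoin(J)+\ell}.
\end{equation}
The inequality means that $\alpha<1$ and $\beta<\dpoin(J)$, where
\[
\beta:=\frac{\ell\alpha}{1-\alpha}.
\]

\begin{theo}\label{th:poin}
Assume \eqref{S}. The Poincar\'e series with exponent $\dpoin(J)$ diverges at every
point of $\CC$. If $z\notin P$, or if $z\in\Crit_J$ has maximal multiplicity, then
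\[
\dpoin(z)=\dpoin(J)=\inf_{x\in\CC}\dpoin(x).
\]
\end{theo}

\paragraph{Conformal measures.}
A Borel probability measure $\nu$ on $J$ is \emph{$t$-conformal}, $t>0$, if
$\nu(FE)=\int_E|F'|^t\,d\nu$ whenever $F$ is injective on the Borel set $E$. The
infimum of the possible exponents is denoted by $\dconf$. A point is
\emph{precritical} if it belongs to $\bigcup_{n\ge0}F^{-n}(\Crit)$.

\begin{theo}\label{th:conf}
Assume \eqref{S}.
\begin{itemize}
\item We have $\dconf=\dpoin(J)$, and there is exactly one conformal measure $\nu$
with this exponent. It is ergodic and non-atomic.
\item Every other conformal measure is concentrated on the countable set of
precritical points.
\item If $\Crit_J\neq\emptyset$, such an atomic measure exists for every exponent
$t>\dconf$.
\end{itemize}
\end{theo}

\paragraph{Passages to the large scale.}

\begin{theo}\label{th:freq}
Assume \eqref{S}. There is $R>0$ such that the following holds for $\nu$-almost
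every $x$. The times $n$ at which $F^n$ maps a neighborhood of $x$ univalently onto
$B(F^nx,R)$ form an infinite sequence $n_1<n_2<\cdots$. For every $\epsilon>0$ and
all large $i$,
\[
\der{n_{i+1}}{x}<\der{n_i}{x}^{1+\epsilon}.
\]
\end{theo}

\paragraph{Invariant measures.}

\begin{theo}\label{th:inv}
Suppose that $F$ is polynomially summable with an exponent as in \eqref{S}. Then
there is a unique invariant probability measure $\sigma\ll\nu$. It is exact, hence
mixing and ergodic, and its entropy and Lyapunov exponent are positive.
\end{theo}

\paragraph{Fractal dimensions.}
We write $\HD$ for Hausdorff dimension, and $\MDinf$, $\MDsup$, $\MD$ for the lower,
upper and exact Minkowski dimensions. The number $\HD(\nu)$ is the infimum of the
Hausdorff dimensions of sets of full measure. The number $\HH(J)$ is the supremum
of the Hausdorff dimensions of hyperbolic subsets of $J$. The Whitney exponent
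$\dwhit(J)$ is the infimum of those $s$ for which $\dist(\cdot,J)^{s-2}$ is area
integrable on $\CC\setminus J$; it is $2$ if $J=\CC$.

\begin{theo}\label{th:dim}
Suppose that $F$ is summable with an exponent $\alpha<p/(p+\ell)$, where $p$ is any
one of $\dpoin(J)$, $\dwhit(J)$, $\MDsup(J)$, $\HD(J)$, $\HH(J)$. Then \eqref{S}
holds and
\[
\dpoin(J)=\dwhit(J)=\MD(J)=\HD(J)=\HH(J)=\HD(\nu).
\]
The common value is less than $2$ unless $J=\CC$.
\end{theo}

In particular, if $F$ is summable with $\alpha<2/(2+\ell)$ and $J\ne\CC$, then
$\MDsup(J)<2$. Otherwise the theorem would apply with $p=\MDsup(J)=2$.

\paragraph{Notation and conventions.}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. In
Section~\ref{sec:exp} the constant $C$ depends only on $F$ and $\alpha$. Afterwards
it may also depend on the scale $R$ and on the exponents under discussion. We put
$\|F'\|:=\sup|F'|>1$.

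We use the following classical facts, see \cite{CG}.
\begin{itemize}
\item Given $\rho>0$, we have $F^n(B(x,\rho))\supset J$ for all $x\in J$ and all
$n\ge n(\rho)$.
\item The preimages of a non-exceptional point accumulate at every point of $J$.
\item All attracting cycles lie in $P$.
\item In the absence of parabolic cycles, every Fatou component is eventually
mapped into an attracting basin or a rotation domain. Hence the forward orbit of a
compact subset of the Fatou set stays at a positive distance from $J$.
\end{itemize}

\section{Expansion along backward orbits}\label{sec:exp}

From now on $F$ is summable with an exponent $\alpha<1$. Condition \eqref{S} is
assumed only where this is stated.

A small constant $R_0$ is fixed in Subsection~\ref{sec:prelim}. Let $r_n(x)$ be the
largest $r\le R_0$ such that $F^n$ has an inverse branch on $B(F^nx,r)$ which sends
$F^nx$ to $x$. Thus $r_0(x)=R_0$, and $r_n(x)=0$ exactly when $(F^n)'(x)=0$. Given
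$R\le R_0$ and a neighborhood $U$ of $J$, we say that $n\ge0$ is a \emph{regular
time} for $x$ if $F^nx\in U$ and $r_n(x)\ge R$.

The following proposition is the only place where summability is used.

\begin{prop}\label{prop:main}
There exist $R\in(0,R_0/2]$, an open set $U\supset J$ which lies in the
$R/8$-neighborhood of $J$ and satisfies $F^{-1}U\subset U$, and Borel functions
$w_j\ge0$, $j\ge0$, with the following properties.
\begin{itemize}
\item[\rm(i)] The numbers $a_j:=\sup_z\sum_{y\in F^{-j}z}w_j(y)^\beta$ satisfy
$\sum a_j<\infty$. If $F$ is polynomially summable, then $\sum ja_j<\infty$.
\item[\rm(ii)] If $z=F^nx\in U$ and $r_n(x)>0$, then there is a regular time
$m\le n$ for $x$ such that, with $y=F^mx$ and $j=n-m$,
\[
\der{j}{y}^{-1}\lesssim r_n(x)^{1/\ell-1}\,w_j(y).
\]
The factor $r_n(x)^{1/\ell-1}$ can be omitted if $z\in\Crit_J$ has maximal
multiplicity.
\item[\rm(iii)] If $x\in J$ is not precritical and has finitely many regular times,
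then there are a point $y$ of its forward orbit and $L<\infty$ such that
$\der{j}{y}^{-1}\le L\,w_j(y)$ for infinitely many $j$.
\end{itemize}
\end{prop}

By (i), the functions $w_j$ are uniformly bounded. Hence
$w_j^t\lesssim w_j^\beta$ for $t\ge\beta$.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{The scale $R_0$.}
Fix two disjoint periodic orbits, each of period at least $2$. Choose $R_0\le1/2$
so small that:
\begin{itemize}
\item every ball of radius $R_0$ misses one of these two orbits, and
$\diam J>4R_0$;
\item distinct critical points of $F^N$ are more than $4R_0$ apart;
\item the critical points of $F^N$ outside $J$, and the forward orbits of the points
of $\Crit\setminus J$, are at distance more than $4R_0$ from $J$.
\end{itemize}

\paragraph{Distortion.}

\begin{lem}\label{lem:koebe}
Let $g$ be an inverse branch of an iterate of $F$ on $B(z,r)$, $r\le R_0$.
\begin{itemize}
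\item[\rm(a)] On $B(z,r/2)$ we have $|g'|\asymp|g'(z)|\lesssim1/r$. The image of this
ball contains the ball of radius $c_0r|g'(z)|\le R_0$ about $g(z)$, where $c_0>0$ is
a constant.
\item[\rm(b)] If $\dist(z,w)\le(1-\epsilon)r$, $0<\epsilon<1$, and $[z,w]$ is the
geodesic segment, then
\[
|g'(z)|\lesssim|g'(w)|/\epsilon,\qquad \diam g([z,w])\lesssim r|g'(w)|/\epsilon .
\]
\end{itemize}
\end{lem}

\begin{proof}
For a univalent function $g$ on the unit disk, the Koebe estimates
\cite[Theorem~1.3]{Po} give $|g'(0)|\le8|g'(w)|/(1-|w|)$. Applied after an
automorphism of the disk which sends $0$ to $w$, they also give
$|g(\zeta)-g(w)|\le2|g'(w)|/(1-|w|)$ for $\zeta\in[0,w]$.

Our branch $g$ omits one of the two periodic orbits, hence two points at a definite
distance from each other. One of them is at a definite distance from $g(w)$; rotate
it to $\infty$. The spherical metric is then comparable to the Euclidean one at
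$g(w)$, and is dominated by it everywhere. This gives (b).

For (a), normalize in the same way at $g(z)$. The second omitted point is bounded,
so the one-quarter theorem gives $r|g'(z)|\lesssim1$. Hence $g$ is bounded on
$B(z,r/2)$, and the planar Koebe theorems apply there.
\end{proof}

We shall also use that $F^k$ is finite-to-one. By compactness, for fixed $k$ a
connected set has small diameter as soon as its image under $F^k$ has sufficiently
small diameter.

\paragraph{The weighted derivative.}
Let $\dist(z,J)<R_0$, $0<r\le R_0$ and $1\le p\le\ell$. Define
\[
H(z,s):=\sup_{B(z,s)}|(F^N)'|,\qquad
W_p(z,r):=\inf_{0<s\le r}s^{1-p}H(z,s).
\]
Let $\mu(z,r)\in\{1,\dots,\ell\}$ be the maximal local degree of $F^N$ on the closed
ball $\overline B(z,r)$.

\begin{lem}\label{lem:weight}
\begin{itemize}
\item[\rm(a)] $H(z,2r)\lesssim H(z,r)$.
\item[\rm(b)] If $\mu(z,r)\le p$, then $W_p(z,r)\asymp r^{1-p}H(z,r)$.
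\item[\rm(c)] $\der{N}{z}\le W_p(z,r)\lesssim r^{\mu(z,r)-p}$, and
$W_\ell(z,r)\gtrsim1$.
\end{itemize}
\end{lem}

\begin{proof}
At most one critical point $c$ of $F^N$ lies within $2R_0$ of $z$. If it exists, it
belongs to $J$ and has local degree $m\le\ell$. Then
\[
H(z,s)\asymp(s+\dist(z,c))^{m-1}\qquad(0<s\le2R_0).
\]
If there is no such point, then $H(z,s)\asymp1$. In both cases
$H(z,r)\lesssim(r/s)^{\mu(z,r)-1}H(z,s)$ for $s\le r$, which gives (b). We also get
(a) and $r^{\ell-1}\lesssim H(z,r)\lesssim r^{\mu(z,r)-1}$. Together with
$H(z,s)\ge\der{N}{z}$, this gives (c).
\end{proof}

The \emph{weighted derivative} of the orbit $x,\dots,F^nx$ is
\[
\Lambda_p(x,n):=\der{n}{x}^{\,p}\;W_p\bigl(F^nx,r_n(x)\bigr).
\]
In the situation of Lemma~\ref{lem:weight}(b), it compares the size $rH(z,r)$ of
$F^N(B(z,r))$ with the $p$-th power of the size $r/\der{n}{x}$ of the pull-back.

\subsection{One step}

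Assume in this subsection that $\Crit_J\ne\emptyset$. Let $\eta>0$ and
$R\le R_0/2$.

\begin{defi}\label{def:step}
Let $k\ge1$ and $F^ky=z$. We say that $y$ is reached from $z$ by a \emph{step of
length $k$} if there is $c\in\Crit_J$ such that
\begin{itemize}
\item $\dist(y,c)<\eta$ and $\dist(z,F^kc)<2R$;
\item some inverse branch of $F^{k-1}$, defined on a ball centered at $z$, sends $z$
to $Fy$ and $F^kc$ to $Fc$.
\end{itemize}
\end{defi}

For given $z$, $k$ and $c$, two such branches agree near $F^kc$, hence at $z$. So
$Fy$ is determined. Therefore at most $dq$ points are reached from $z$ by a step of
a given length, where $q:=\#\Crit_J$.

\begin{lem}[Main Lemma]\label{lem:step}
There is $\kappa=\kappa(F,\alpha)>0$ such that the following holds for every $\eta>0$
and all sufficiently small $R$. Let $z=F^nx$, $\dist(z,J)<R$ and $0<r_n(x)<R$. Then,
for some $k\in[1,n]$, the point $y=F^{n-k}x$ is reached from $z$ by a step of length
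$k$, and
\begin{equation}\label{eq:step}
\Lambda_p(x,n)\ \ge\ \kappa\,D_k^{1-\alpha}\,\Lambda_p(x,n-k)
\qquad\text{whenever }\ \mu(z,r_n(x))\le p\le\ell .
\end{equation}
\end{lem}

\begin{proof}
\emph{Choice of $k$.}
Put $r:=r_n(x)$ and $\rho_j:=r_j(F^{n-j}x)$. Let $g_j$ be the corresponding branch of
$F^{-j}$ on $B(z,\rho_j)$. Then
\[
R_0=\rho_0\ge\rho_1\ge\dots\ge\rho_n=r .
\]
Let $\epsilon_j:=aD_j^{-\alpha}$, with the constant $a$ chosen so that
$\sum_{j\ge1}\epsilon_j=1/2$. Then $\prod(1-\epsilon_j)\ge1/2$. Since $r<R_0/2$, there
is $j$ with $\rho_j<(1-\epsilon_j)\rho_{j-1}$. Let $k$ be the largest such $j$. Then
\[
r\le\rho_k\le2r,\qquad s:=\rho_k/(1-\epsilon_k)<\rho_{k-1},\qquad s\le4r .
\]

The map $g_k$ is a lift by $F$ of $g_{k-1}$, which is univalent near
$\overline B(z,\rho_k)$. Hence $g_k$ extends continuously to this closed ball. If no
boundary value were critical, $g_k$ would extend holomorphically to a larger ball.
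So there is $w$ with $\dist(z,w)=\rho_k<2R$ such that $c:=g_k(w)$ is critical. We have
$w=F^kc$ and $g_{k-1}(w)=Fc$, and $c\in J$ by the choice of $R_0$.

\emph{The estimate along the critical orbit.}
Let $\phi:=F^N\circ g_k$. We claim that, if $R$ is small enough,
\begin{equation}\label{eq:phi}
\dist(y,c)<\eta
\qquad\text{and}\qquad
\sup_{B(z,r/2)}|\phi'|\lesssim H(z,r)\,D_k^{\alpha-1}.
\end{equation}
The first inequality shows that $y$ is reached from $z$ by a step.

Suppose that $k\ge N$. Then $\phi=g_{k-N}$ is an inverse branch on $B(z,s)$, and
$\phi(w)=F^Nc$. By the chain rule and Lemma~\ref{lem:weight}(a),
\[
\frac{|\phi'(w)|}{\epsilon_k}
=\frac{\der{N}{w}}{\epsilon_k\der{k}{F^Nc}}
\le\frac{H(z,2r)}{\epsilon_kD_k}\lesssim H(z,r)\,D_k^{\alpha-1}.
\]
Since $\dist(z,w)=(1-\epsilon_k)s$, Lemma~\ref{lem:koebe} gives the second inequality
in \eqref{eq:phi}. It also gives $\diam\phi([z,w])\lesssim R$, because $H$ and $1/D_k$
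are bounded. So the arc $g_k([z,w])$, which joins $y$ to $c$, has diameter less than
$\eta$ when $R$ is small.

Suppose that $k<N$. The connected set $g_k(\overline B(z,\rho_k))$ contains $y$ and
$c$, and its diameter tends to $0$ with $R$. In particular $\phi(B(z,r/2))$ is close
to $F^Nc$, and $|(F^k)'|\gtrsim1$ there. As $F^k\circ\phi=F^N$ and $D_k\asymp1$, we get
\eqref{eq:phi} again.

\emph{Comparison of the weights.}
Let $\lambda:=\der{k}{y}$ and $r':=c_0r/\lambda$. By Lemma~\ref{lem:koebe}(a),
$r'\le R_0$ and $B(y,r')\subset g_k(B(z,r/2))$. On this ball $g_n\circ F^k$ is an
inverse branch of $F^{n-k}$, so $r'\le r_{n-k}(x)$. Moreover $|g_k'|\asymp1/\lambda$ on
$B(z,r/2)$, so $H(y,r')\lesssim\lambda\sup_{B(z,r/2)}|\phi'|$. We now use the
definition of $W_p$, then \eqref{eq:phi}, then Lemma~\ref{lem:weight}(b):
\[
W_p\bigl(y,r_{n-k}(x)\bigr)\le(r')^{1-p}H(y,r')
\lesssim\lambda^p\,r^{1-p}H(z,r)\,D_k^{\alpha-1}
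\lesssim\lambda^p\,W_p(z,r)\,D_k^{\alpha-1}.
\]
Multiplying by $\der{n-k}{x}^p$ gives \eqref{eq:step}. None of the constants depends
on $\eta$ or $R$.
\end{proof}

\subsection{Summation over chains of steps}

\paragraph{Proof of Proposition~\ref{prop:main}.}
Once $R$ is chosen, we let $\CC\setminus U$ be the closure of the forward orbit of
$\{\dist(\cdot,J)\ge R/8\}$. This is a forward invariant compact subset of the Fatou
set, so $U$ has the required properties.

If $\Crit_J=\emptyset$, take $R=R_0/2$. Then $r_n(x)=R_0$ whenever $F^nx\in U$, and we
may put $w_0=1$ and $w_j=0$ for $j\ge1$. So assume that $\Crit_J\ne\emptyset$.

A \emph{chain} from $z$ to $y$ is a sequence $z=y_0,y_1,\dots,y_h=y$ in which $y_i$ is
reached from $y_{i-1}$ by a step of some length $k_i$. Its length is $\sum k_i$ and its
\emph{gain} is
\[
\gamma:=\prod_i\kappa D_{k_i}^{1-\alpha}.
\]
Let $w_j(y)$ be the maximum of $\gamma^{-1/\ell}$ over the chains of length $j$ from
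$F^jy$ to $y$, or $0$ if there are none. The empty chain gives $w_0=1$. The conditions
in Definition~\ref{def:step} are open in $y$, so $w_j$ is Borel.

\emph{Choice of $R$ and proof of \rm(i).}
Put $b_k:=dq\,\kappa^{-\beta/\ell}D_k^{-\alpha}$, and note that
$(1-\alpha)\beta/\ell=\alpha$. At most $(dq)^h$ chains from $z$ have a given word
$(k_1,\dots,k_h)$ of step lengths. Hence $a_j$ is at most the sum of $\prod b_{k_i}$
over those words of total length $j$ which occur for some chain.

Let $M:=1+\sum b_k$, and choose $K$ with $M^q\sum_{k\ge K}b_k\le1/2$. Call a letter $k$
\emph{short} if $k<K$. Choose $\eta$, and then $R$, so small that Lemma~\ref{lem:step}
holds and $\eta+2R$ is less than every non-zero distance $\dist(F^kc',c)$ with
$c,c'\in\Crit_J$ and $k<K$.

Let $c_i$ be the critical point of the $i$-th step of a chain. For $i\ge1$, the point
$y_i$ is within $\eta$ of $c_i$ and within $2R$ of $F^{k_{i+1}}c_{i+1}$. So if $k_{i+1}$
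is short, then $F^{k_{i+1}}c_{i+1}=c_i$. No point of $\Crit_J$ is periodic, so this
cannot happen for $q$ consecutive values of $i$. Thus every word that occurs consists
of runs of at most $q$ short letters, possibly empty, separated by single long
letters. The total weight of all such runs is at most $M^q$. Therefore
\[
\sum_ja_j\le M^q\sum_{h\ge0}\Bigl(M^q\sum_{k\ge K}b_k\Bigr)^h\le2M^q .
\]
In the polynomially summable case we make the same choices with $(1+k)b_k$ in place
of $b_k$. Since $1+\sum k_i\le\prod(1+k_i)$, we obtain $\sum(1+j)a_j<\infty$.

\emph{Proof of \rm(ii).}
The whole orbit $x,\dots,F^nx$ lies in $U$, so time $0$ is regular. Starting at time
$n$, apply Lemma~\ref{lem:step} with $p=\ell$ until a regular time $m$ is reached. This
produces a chain from $z$ to $y=F^mx$ whose gain satisfies
$\Lambda_\ell(x,n)\ge\gamma\Lambda_\ell(x,m)$. By Lemma~\ref{lem:weight}(c), with
$r=r_n(x)$,
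\[
\der{j}{y}^{-\ell}\le\frac{W_\ell(z,r)}{\gamma\,W_\ell(y,r_m(x))}
\lesssim r^{\mu(z,r)-\ell}\,w_j(y)^\ell .
\]
We always have $\mu(z,r)\ge1$, and $\mu(z,r)=\ell$ if $z$ is a critical point of maximal
multiplicity.

\emph{Proof of \rm(iii).}
Let $\mu_n:=\mu(F^nx,r_n(x))$ and $p:=\limsup\mu_n$. Choose $n_0$ such that every
$n>n_0$ is non-regular and satisfies $\mu_n\le p$. Take one of the infinitely many
$n>n_0$ with $\mu_n=p$. Apply Lemma~\ref{lem:step} with this $p$ until a time $m\le n_0$
is reached, and put $y=F^mx$, $j=n-m$. By Lemma~\ref{lem:weight}(c),
\[
\der{n}{x}^p\gtrsim\Lambda_p(x,n)\ge\gamma\Lambda_p(x,m)
\ge\gamma\,\der{m}{x}^p\,\der{N}{y}.
\]
Since $x$ is not precritical, $(F^N)'(y)\neq0$. So, with a constant depending on $y$,
\[
\der{j}{y}^{-1}\le C_y\,\gamma^{-1/p}\le C_y\,w_j(y)^{\ell/p}\lesssim C_y\,w_j(y).
\]
The same $m$ occurs for infinitely many $n$.\qed

\section{Poincar\'e series}\label{sec:poin}

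Let $\Reg_n$ be the set of points for which $n$ is a regular time. Following the idea
of the restricted Poincar\'e series of \cite{GS}, we define
\[
u_n(t):=\sup_{z}\sum_{x\in\Reg_n\cap F^{-n}z}\der{n}{x}^{-t},\qquad
A(t):=\sum_{n\ge0}u_n(t),
\]
and
\[
\delta:=\inf\{t>0:A(t)<\infty\}.
\]
It will turn out that $\delta=\dpoin(J)$ under \eqref{S}. The aim of this section is to
prove the following proposition and to compare $A(t)$ with $\Sigma_t$.

\begin{prop}[Self-improvement]\label{prop:self}
If $t>\beta$ and $A(t)<\infty$, then $A(s)<\infty$ for some $s<t$.
\end{prop}

\subsection{Regular times}

Composing an inverse branch of $F^n$ with $F^m$ shows that $r_{n-m}(F^mx)\ge r_n(x)$
for $m\le n$. In particular $F^m(\Reg_n)\subset\Reg_{n-m}$. By
Lemma~\ref{lem:koebe}(a),
\begin{equation}\label{eq:low}
\der{n}{x}\gtrsim1\qquad\text{if }r_n(x)\ge R/2 .
\end{equation}
Hence each $u_n(t)$ is finite, and $A(t)<\infty$ for every $t>\delta$. Moreover,
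\begin{equation}\label{eq:grow}
\inf\bigl\{\der{n}{x}:x\in J,\ r_n(x)\ge R/2\bigr\}\longrightarrow\infty
\qquad(n\to\infty).
\end{equation}
Indeed, $F^n$ maps a ball about $x$ of radius comparable to $\der{n}{x}^{-1}$ into a
ball of radius $R$, which does not contain $J$. So the first radius is less than any
given $\rho>0$ once $n\ge n(\rho)$.

\begin{lem}\label{lem:gap}
There are Borel sets $G_j$, $j\ge1$, with the following properties. For every regular
time $n\ge1$ of a point $x$ there is a regular time $m<n$ with $F^mx\in G_{n-m}$. For
every $t\ge\beta$ and $z\in\CC$,
\[
\sum_{y\in G_j\cap F^{-j}z}\der{j}{y}^{-t}\lesssim a_{j-1}.
\]
\end{lem}

\begin{proof}
Let $G_j:=\{y:\der{j}{y}^{-1}\le Cw_{j-1}(y)\}$ with a large constant $C$. The sum is
bounded by Proposition~\ref{prop:main}(i), applied at the preimages of $z$ under $F$.

Let $n\ge1$ be regular for $x$, with inverse branch $g$. Then $g\circ F$ is an inverse
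branch of $F^{n-1}$ on $B(F^{n-1}x,R/\|F'\|)$, so $r_{n-1}(x)\gtrsim1$. Also
$|F'(F^{n-1}x)|\gtrsim1$ by \eqref{eq:low}. Now apply Proposition~\ref{prop:main}(ii) at
time $n-1$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:self}.}
Choose $L\ge1$ with $\sum_{j\ge L}u_j(t)\le1/2$. For $j\ge L$ put
\[
E_j:=\Reg_j\cap\bigcup_{j-L<i\le j}G_i,\qquad
v_j(s):=\sup_z\sum_{y\in E_j\cap F^{-j}z}\der{j}{y}^{-s}.
\]
Then $v_j(t)\le u_j(t)$. Splitting the orbit of $y$ at time $i$ gives
$v_j(\beta)\lesssim\sum_{e<L}u_e(\beta)\,a_{j-e-1}$, so $\sum v_j(\beta)<\infty$. By
H\"older's inequality, for $s=\theta t+(1-\theta)\beta$ with $\theta<1$ close to $1$,
\[
v:=\sum_{j\ge L}v_j(s)\le2^{-\theta}\Bigl(\sum_{j\ge L}v_j(\beta)\Bigr)^{1-\theta}<1 .
\]

Let $x\in\Reg_n$ with $n\ge L$. Apply Lemma~\ref{lem:gap} repeatedly, and stop on first
reaching a regular time $m\le n-L$. Then $F^mx\in E_{n-m}$. Therefore
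\[
u_n(s)\le\sum_{j=L}^nv_j(s)\,u_{n-j}(s)\qquad(n\ge L).
\]
Summing over $n$ shows that every partial sum of $A(s)$ is at most
$(1-v)^{-1}\sum_{n<L}u_n(s)$.\qed

\subsection{Comparison with the full series}

\begin{lem}\label{lem:comp}
\begin{itemize}
\item[\rm(a)] If $\Sigma_t(z)<\infty$ for some $z$, then $A(t)<\infty$.
\item[\rm(b)] Let $t\ge\beta$ and $A(t)<\infty$. Then $\Sigma_t(z)<\infty$ if $z\notin P$
or if $z\in\Crit_J$ has maximal multiplicity. Moreover, $\Sigma_t$ is bounded on every
subset of $U$ at a positive distance from $P$.
\item[\rm(c)] If $J\ne\CC$, then $A(2)<\infty$ and $F$ has no rotation domains.
\end{itemize}
\end{lem}

\begin{proof}
(a) The point $z$ is not exceptional, since exceptional points are critical values.
Choose a finite set $Z$ of iterated preimages of $z$ which comes within $R/8$ of every
point of $J$. Each point of $U$ is then within $R/4$ of $Z$. By bounded distortion,
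$A(t)\lesssim\sum_{\zeta\in Z}\Sigma_t(\zeta)<\infty$.

(b) Suppose first that $z\in U$, and let $x\in F^{-n}z$. If $z\notin P$, then
$r_n(x)\ge\min(R_0,\dist(z,P))$. If $z$ has maximal multiplicity, then $r_n(x)>0$, since
otherwise $F^{n+N}$ would have local degree greater than $\ell$ at $x$. Split the orbit
of $x$ at the regular time given by Proposition~\ref{prop:main}(ii). This yields
\[
\Sigma_t(z)\le C_z\sum_{j\ge0}\sum_{y\in F^{-j}z}w_j(y)^t\sum_{m\ge0}u_m(t)
\lesssim C_z\,A(t)\sum_{j\ge0}a_j<\infty .
\]
For $z\notin P$, the constant $C_z$ depends only on a lower bound for $\dist(z,P)$. The
case $z\notin U$ is treated after (c).

(c) Take a non-periodic point of the Fatou set which is not in a rotation domain. A
small disk $B$ about it has pairwise disjoint preimages $F^{-n}B$. Hence
$\int_B\Sigma_2\,d\area\le\area(\CC)$, and $A(2)<\infty$ by (a).

A rotation domain would contain a point $z\in U\setminus J$, and $z\notin P$ by the
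choice of $R_0$. Along the preimages of $z$ in the cycle of rotation domains we have
$|(F^n)'|\asymp1$. So $\Sigma_t(z)=\infty$ for all $t$. This contradicts the case of (b)
already proved, with $t=\max(2,\beta)$.

Finally, let $z\notin U\cup P$. By (c), the iterates converge uniformly on the compact
set $\CC\setminus U$ to the attracting cycles, which lie in $P$. Hence
$F^{-n}z\subset U\setminus P$ for large $n$. No preimage of $z$ is critical, so
$\Sigma_t(z)<\infty$.
\end{proof}

In particular,
\begin{equation}\label{eq:sandwich}
\delta\le\dpoin(J)\le\max(\beta,\delta)\qquad\text{if }J\ne\CC .
\end{equation}

\section{Conformal measures and the large scale}\label{sec:conf}

\subsection{Almost every point reaches the large scale}

\begin{prop}\label{prop:large}
Let $\nu$ be a $t$-conformal measure with $t\ge\beta$ and with no atoms at critical
points. Then $\nu$-almost every point has infinitely many regular times, and
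$t=\delta$.
\end{prop}

We use two standard properties of a $t$-conformal measure $\nu$. First, if the Borel
set $E$ contains no critical point of $F^n$, then
\begin{equation}\label{eq:change}
\nu(E)=\int\sum_{x\in E\cap F^{-n}z}\der{n}{x}^{-t}\,d\nu(z).
\end{equation}
Second, $\nu(F^nE)\le\|F'\|^{nt}\nu(E)$ for every Borel set $E$. So the balls of a fixed
radius centered on $J$ have measure bounded away from zero.

\begin{lem}\label{lem:upper}
If there is an $s$-conformal measure $\nu$, then $\sup_nu_n(s)<\infty$ and
$\delta\le s$.
\end{lem}

\begin{proof}
Let $z\in U$ and $B:=B(z,R/4)$, so that $\nu(B)\gtrsim1$. As $g$ runs over the inverse
branches of $F^n$ on $B(z,R)$, the sets $g(B)$ are disjoint. We have
$\nu(g(B))\asymp|g'(z)|^s$, and $r_n\ge R/2$ on $g(B)$. Therefore
\[
u_n(t)\lesssim\int_{\{r_n\ge R/2\}}|(F^n)'|^{s-t}\,d\nu .
\]
For $t=s$ this is the first assertion.

Let $t>s$ and $x\in J$, and let $n_1<n_2<\cdots$ be the times with $r_n(x)\ge R/2$. By
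\eqref{eq:grow}, applied at $F^{n_i}x$, there is a constant $L$ such that
$\der{n_{i+L}}{x}\ge2\der{n_i}{x}$. Together with \eqref{eq:low}, this gives
$\sum_i\der{n_i}{x}^{s-t}\lesssim1$. Integrating, we get $A(t)<\infty$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:large}.}
The precritical points form a null set. Hence, by \eqref{eq:change}, preimages of null
sets are null. For $L\in\mathbb N$, the set
\[
Y_{j,L}:=\{y:\der{j}{y}^{-1}\le Lw_j(y)\}
\]
has measure $\lesssim L^ta_j$, again by \eqref{eq:change}. By the Borel--Cantelli lemma,
$Y_L:=\limsup_jY_{j,L}$ is null. By Proposition~\ref{prop:main}(iii), a non-precritical
point of $J$ with finitely many regular times lies in the null set
$\bigcup_{m,L}F^{-m}Y_L$. This proves the first assertion.

It follows, by Borel--Cantelli, that $\sum_n\nu(\Reg_n)=\infty$. Since
$\nu(\Reg_n)\le u_n(t)$, we get $A(t)=\infty$, so $t\le\delta$. The opposite inequality
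is Lemma~\ref{lem:upper}.\qed

\paragraph{Proof of Theorem~\ref{th:poin}.}
We first check that \eqref{S} implies
\begin{equation}\label{eq:delta}
\beta<\delta=\dpoin(J).
\end{equation}
For $J\ne\CC$ this follows from \eqref{eq:sandwich}. For $J=\CC$, normalized area is a
non-atomic $2$-conformal measure and $\beta<2$. So $\delta=2$ by
Proposition~\ref{prop:large}.

Proposition~\ref{prop:self} now gives $A(\delta)=\infty$. By Lemma~\ref{lem:comp}(a),
$\Sigma_\delta(z)=\infty$ and $\dpoin(z)\ge\delta$ for every $z$. By
Lemma~\ref{lem:comp}(b), $\dpoin(z)\le\delta$ if $z\notin P$ or if $z$ has maximal
multiplicity. Such a point always exists, since $P\cap J=\emptyset$ when
$\Crit_J=\emptyset$.\qed

\subsection{Existence and uniqueness}

Assume \eqref{S} for the rest of this section.

\paragraph{Proof of Theorem~\ref{th:conf}.}
\emph{Existence.}
Let $z_0\in\Crit_J$ have maximal multiplicity. If $\Crit_J=\emptyset$, let $z_0$ be any
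point of $J$. For $t>\delta$ consider the probability measure
\[
\nu_t:=\frac1{\Sigma_t(z_0)}\sum_{n\ge0}\ \sum_{y\in F^{-n}z_0}\der{n}{y}^{-t}\,1_y ,
\]
where $1_y$ is the Dirac mass at $y$. For every continuous function $\varphi$,
\[
\int\varphi\,|F'|^t\,d\nu_t-\int\sum_{y\in F^{-1}z}\varphi(y)\,d\nu_t(z)
=\frac{\varphi(z_0)\,|F'(z_0)|^t}{\Sigma_t(z_0)} .
\]
Here preimages are counted with multiplicity, so that the second integrand is
continuous.

A probability measure on $J$ for which the left-hand side vanishes for all $\varphi$ is
$t$-conformal. Indeed, the identity then extends to indicator functions, and the
indicator of a critical point shows that its image carries no mass. If $z_0$ is
critical, $\nu_t$ is therefore an atomic $t$-conformal measure. This proves the third
assertion. In all cases $\Sigma_t(z_0)\to\infty$ as $t\downarrow\delta$, by
Theorem~\ref{th:poin} and Fatou's lemma. So every weak limit of $\nu_t$ as
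$t\downarrow\delta$ is $\delta$-conformal. By Lemma~\ref{lem:upper}, $\dconf=\delta$.

\emph{Absence of atoms.}
Let $\nu$ be any $\delta$-conformal measure. Since
$\nu(\{Fy\})=|F'(y)|^\delta\nu(\{y\})$, all preimages of an atom are non-critical atoms.
So if $\nu$ has an atom, it has a non-periodic atom $z$. The iterated preimages of $z$
are pairwise distinct. Hence $\nu(\{z\})\Sigma_\delta(z)\le1$, contrary to
Theorem~\ref{th:poin}.

\emph{Ergodicity and uniqueness.}
By Proposition~\ref{prop:large}, $\nu$-almost every $x$ has infinitely many regular times
$n_1<n_2<\cdots$. Put
\[
\rho_i:=c_0R\,\der{n_i}{x}^{-1},\qquad B_i:=B(x,\rho_i).
\]
Then $\rho_i\to0$ by \eqref{eq:grow}. By Lemma~\ref{lem:koebe}(a), $F^{n_i}$ maps $B_i$
univalently and with bounded distortion onto a set which contains a ball of a fixed
radius about $F^{n_i}x$. Hence
\begin{equation}\label{eq:balls}
\nu(B_i)\asymp\rho_i^\delta ,
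\end{equation}
and $F^{n_i+h}B_i\supset J$ for a fixed integer $h$.

Let $\nu(E)>0$. By Besicovitch's theorem \cite[Chapter~2]{Ma}, we can take $x$ as above
to be a $\nu$-density point of $E$. Then
\[
\nu(J\setminus F^{n_i+h}E)\le\nu\bigl(F^{n_i+h}(B_i\setminus E)\bigr)
\lesssim\frac{\nu(B_i\setminus E)}{\nu(B_i)}\longrightarrow0 .
\]
Thus
\begin{equation}\label{eq:exact}
\limsup_{n\to\infty}\nu(F^nE)=1\qquad\text{whenever }\nu(E)>0 .
\end{equation}
So every $\delta$-conformal measure is ergodic. If $\nu$ and $\nu'$ are two of them,
their mean is a third. The density of $\nu$ with respect to the mean is $F$-invariant,
because the Jacobians agree. It is therefore constant, and $\nu=\nu'$.

\emph{Larger exponents.}
Consider a $t$-conformal measure with $t>\delta$. A point $x$ is non-precritical exactly
when $F'(x)\ne0$ and $Fx$ is non-precritical. So the restriction of the measure to the
non-precritical points still satisfies the conformality relation. By
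Proposition~\ref{prop:large}, this restriction must vanish.\qed

\subsection{Frequency of regular times}

\paragraph{Proof of Theorem~\ref{th:freq}.}
Fix $\epsilon>0$. For $m\ge0$ and $j\ge1$ let
\[
X_{m,j}:=\bigl\{x\in\Reg_m:\ F^mx\in G_j,\ \der{j}{F^mx}\ge\der{m}{x}^{\epsilon}\bigr\}.
\]
Put $t:=\delta+\epsilon(\delta-\beta)>\delta$. On $X_{m,j}$ we have
\[
\der{m+j}{x}^{-\delta}\le\der{m}{x}^{-t}\,\der{j}{F^mx}^{-\beta}.
\]
By \eqref{eq:change} and Lemma~\ref{lem:gap}, $\nu(X_{m,j})\lesssim u_m(t)\,a_{j-1}$. This
is summable over $m$ and $j$. So almost every $x$ lies in only finitely many of the
sets $X_{m,j}$.

Let $n_1<n_2<\cdots$ be the regular times of such a point. Let $m\le n_i$ be the regular
time that Lemma~\ref{lem:gap} associates with $n_{i+1}$. For large $i$ we have
$x\notin X_{m,\,n_{i+1}-m}$. Hence
\[
\der{n_{i+1}}{x}<\der{m}{x}^{1+\epsilon}\lesssim\der{n_i}{x}^{1+\epsilon},
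\]
where the second inequality is \eqref{eq:low} at the point $F^mx$. Since
$\der{n_i}{x}\to\infty$, the constant is absorbed on replacing $\epsilon$ by
$2\epsilon$. It remains to let $\epsilon$ run through a sequence tending to $0$.\qed

\section{Invariant measures}\label{sec:inv}

\paragraph{Proof of Theorem~\ref{th:inv}.}
By \eqref{eq:change} and Lemma~\ref{lem:upper}, there is a constant $C$ such that
\[
F^m_*(\nu|_{\Reg_m})\le u_m(\delta)\,\nu\le C\nu\qquad\text{for all }m .
\]
Fix $n$. Almost every $x$ has a first regular time $n'>n$. Lemma~\ref{lem:gap} associates
with $n'$ a smaller regular time $m$, and necessarily $m\le n$. So the sets
$\Reg_m\cap F^{-m}G_j$ with $m\le n<m+j$ cover almost all of $J$. Writing $i=n-m$, we
obtain
\[
F^n_*\nu\ \le\ C\sum_{j\ge1}\ \sum_{i=0}^{j-1}F^i_*(\nu|_{G_j})\ =:\ \tau .
\]
The measure $\tau$ does not depend on $n$, and $\tau\ll\nu$. Its mass is
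$C\sum_jj\,\nu(G_j)\lesssim\sum_jj\,a_{j-1}$, which is finite by polynomial summability.
Any weak limit $\sigma$ of the averages $\frac1n\sum_{k<n}F^k_*\nu$ is an invariant
probability measure with $\sigma\le\tau$. This proves existence.

Now let $\sigma\ll\nu$ be any invariant probability measure. Suppose that
$\sigma(E)>0$ and $E=F^{-n}(F^nE)$ for all $n$. Then $\sigma(E)=\sigma(F^nE)$. By
\eqref{eq:exact} and absolute continuity, the right-hand side tends to $1$ along a
subsequence. So $\sigma$ is exact, hence mixing and ergodic. The mean of two such
measures is again ergodic, so $\sigma$ is unique.

A system of zero entropy is invertible modulo null sets \cite[Chapter~4]{Wa}. This is
impossible for an exact system with a non-atomic measure, so $h_\sigma(F)>0$. Ruelle's
inequality $h_\sigma(F)\le2\max\bigl(0,\int\log|F'|\,d\sigma\bigr)$, see \cite{PU}, shows
that the Lyapunov exponent is positive.\qed

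\section{Fractal dimensions}\label{sec:dim}

The next lemma does not assume \eqref{S}.

\begin{lem}\label{lem:mink}
If $J\ne\CC$ and $\max(\beta,\delta)<2$, then $\area(J)=0$ and
\[
\dwhit(J)=\MDsup(J)\le\max(\beta,\delta).
\]
\end{lem}

\begin{proof}
If $\area(J)>0$, then normalized area on $J$ is a non-atomic $2$-conformal measure.
Proposition~\ref{prop:large} would give $\delta=2$. So $\area(J)=0$.

Let $\max(\beta,\delta)<t<2$, and put $V:=U\setminus F^{-1}U$. This set is at a positive
distance from $J$. By the choice of $R_0$, it is also at a positive distance from $P$.
So $\Sigma_t$ is bounded on $V$, by Lemma~\ref{lem:comp}(b). By
Lemma~\ref{lem:comp}(c), every orbit starting in $U\setminus J$ converges to an
attracting cycle. It therefore leaves $U$ and passes through $V$.

If $F^nx\in V$, a ball of a fixed radius about $F^nx$ lies in the Fatou set and pulls
back univalently to $x$. By Lemma~\ref{lem:koebe}(a),
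$\der{n}{x}^{-1}\le C\dist(x,J)$. Let $J_\epsilon$ be the $\epsilon$-neighborhood of $J$.
For small $\epsilon$,
\[
\area(J_\epsilon)\le\int_V\ \sum_{n\ge0}\
\sum_{\substack{x\in F^{-n}z\\ \der{n}{x}^{-1}\le C\epsilon}}\der{n}{x}^{-2}\,d\area(z)
\lesssim\epsilon^{2-t}\sup_V\Sigma_t .
\]
Hence $\MDsup(J)\le t$.

Summation over dyadic values of $\epsilon$ gives $\dwhit(J)\le\MDsup(J)$. Conversely, if
$s\le2$ and $\dist(\cdot,J)^{s-2}$ is integrable off $J$, then
$\area(J_\epsilon)=\area(J_\epsilon\setminus J)\lesssim\epsilon^{2-s}$. So
$\MDsup(J)\le s$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:dim}.}
The hypothesis says that $\beta<p$. If $J=\CC$, then $p\le2=\dpoin(J)$, and \eqref{S}
holds. Let $J\ne\CC$. By \eqref{eq:sandwich} and Lemma~\ref{lem:mink}, every possible
choice of $p$ is at most $\max(\beta,\delta)$. Here we use that the dimensions and
$\dwhit(J)$ never exceed $2$. Hence $\beta<\delta\le\dpoin(J)$, and \eqref{S} holds again.
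In both cases $\delta=\dpoin(J)$ by \eqref{eq:delta}.

If $J\ne\CC$, then $A(2)<\infty$ while $A(\delta)=\infty$, so $\delta<2$.
Lemma~\ref{lem:mink} then gives
\[
\dwhit(J)=\MDsup(J)\le\delta .
\]
For $J=\CC$ the same relation is trivial.

Let $x$ be $\nu$-typical, and let $\rho_i$ be as in \eqref{eq:balls}. Given $\epsilon>0$
and a small $\rho>0$, take the largest $i$ with $\rho_i>\rho$. By Theorem~\ref{th:freq},
$\rho\ge\rho_{i+1}\gtrsim\rho_i^{1+\epsilon}$. Hence
\[
\nu(B(x,\rho))\lesssim\rho_i^\delta\lesssim\rho^{\delta/(1+\epsilon)}.
\]
By the mass distribution principle, $\HD(\nu)\ge\delta$. Therefore
\[
\delta\le\HD(\nu)\le\HD(J)\le\MDinf(J)\le\MDsup(J)\le\delta .
\]

For the remaining equality we quote, as in \cite{GS}, a theorem of Denker, Urba\'nski
and Przytycki \cite{DU,P93}, see also \cite[Chapter~12]{PU}. It states that
$\HH(J)=\dconf$ for every rational map of degree at least $2$. Since $\dconf=\delta$ by
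Theorem~\ref{th:conf}, the proof is complete.\qed

\end{document}
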